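\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{eucal}
\usepackage[unicode,hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\scr=\mathcal
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\Map{\mathrm{Map}}
\def\Sp{\mathrm{Sp}}
\newcommand{\Sc}[1]{\scr S_*^{>#1}}
\DeclareMathOperator*{\colim}{colim}

\title{Topoi of highly connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the profinite completions of $3$-connected finite complexes embed fully faithfully in the $\infty$-connective objects of an $\infty$-topos.
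More generally, we determine, up to passage to connected covers, all accessible localizations of highly connected pointed spaces that are $\infty$-loci in the sense of Joyal, and we prove that maps from Eilenberg--Mac Lane spaces are the only obstruction to making a highly connected cover of a $p$-complete space $\infty$-connective.
\end{abstract}

\maketitle

Let $\scr C$ be a presentable $\infty$-category, and write $\int_{\scr S}\scr C$ for the $\infty$-category of pairs $(A,c)$ consisting of a space $A$ and a functor $c\colon A\to\scr C$. It contains $\scr C$, via $c\mapsto(*,c)$, as a full subcategory closed under limits and weakly contractible colimits. In Joyal's terminology, $\scr C$ is an \emph{$\infty$-locus} if $\int_{\scr S}\scr C$ is an $\infty$-topos. By a theorem of Hoyois \cite[Corollary 5]{Hoy}, this holds if and only if weakly contractible colimits in $\scr C$ are \emph{van Kampen}, that is, are sent to limits by $c\mapsto\scr C_{/c}$.

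Let us call an $\infty$-locus \emph{connected} if it is pointed and has no truncated object other than $*$. As observed at the end of \cite{Hoy}, the $\infty$-topos $\int_{\scr S}\scr C$ then has hypercompletion $\scr S$, and its $\infty$-connective objects are exactly those of $\scr C$. Conversely, the pointed $\infty$-connective objects of any $\infty$-topos form a connected $\infty$-locus \cite[Example 8]{Hoy}. Connected $\infty$-loci are thus the homotopy theories that measure the failure of Whitehead's theorem. The basic examples in \cite{Hoy} come from stable $\infty$-categories and from Goodwillie calculus. We ask how much of ordinary unstable homotopy theory can occur.

\begin{question}\label{q:main}
Which $\infty$-categories of spaces are $\infty$-loci? Which spaces can be realized as $\infty$-connective objects of an $\infty$-topos?
\end{question}

Write $\Sc n$ for the $\infty$-category of $n$-connected pointed spaces and $\tau_{>n}$ for the $n$-connected cover. For $n\geq 3$ and an $(n-2)$-connected pointed space $V$, define
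\[
\scr N_n(V)=\bigl\{X\in\Sc n \bigm| \Map_*\bigl(V\vee K(\Z,n-1),\Omega X\bigr)\simeq *\bigr\},\qquad \scr N_n=\scr N_n(*).
\]
We prove in Theorem~\ref{thm:main} that $\scr N_n(V)$ is always a connected $\infty$-locus. For instance, \emph{the $3$-connected pointed spaces $X$ with $\Map_*(\CP^\infty,\Omega X)\simeq *$ are the $\infty$-connective objects of an $\infty$-topos}. By Miller's solution of the Sullivan conjecture, they include the profinite completion of every $3$-connected finite complex (Example~\ref{ex:finite}). Other choices of $V$ lift the chromatic tower to a tower of $\infty$-loci (Example~\ref{ex:chromatic}). We then show that the $\scr N_n$ are universal, away from rational homotopy theory (Theorem~\ref{thm:universal}). This answers both parts of Question~\ref{q:main} in high degrees: every accessible localization of $\Sc n$ that is an $\infty$-locus is equivalent to some $\scr N_{n+2}(V)$ (Corollary~\ref{cor:classification}), and a highly connected cover of a $p$-complete space can be made $\infty$-connective precisely when the space satisfies a weak form of the Sullivan conjecture (Corollary~\ref{cor:sullivan}).

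The homotopy-theoretic input is due to Bousfield \cite{Bou94} and to Dror Farjoun and Smith \cite{DS}, who showed that nullification at a suspension preserves fiber sequences up to a product of Eilenberg--Mac Lane spaces. Lemma~\ref{lem:key} is an instance of their results, and its proof uses Bousfield's ``key lemma'' in the form given by Badzioch \cite{Bad}. The telescopic localizations were already known to be left exact on highly connected spaces (see \cite{Bou01} and \cite[\S3]{Heu}), and the fact that a nullification can recover a completed finite complex from its connected covers is due to Neisendorfer \cite{Nei}. In a related direction, Blans and Heuts \cite{BH} prove that weakly contractible colimits of spectral Lie algebras are stable under base change. To our knowledge, the van Kampen property of $\scr N_n(V)$, its universal property, and the two corollaries are new.

Let $W$ be a pointed connected space. A pointed connected space $X$ is \emph{$W$-null} if $\Map_*(W,X)\simeq *$. We write $P_W$ for the corresponding localization and call $X$ \emph{$W$-acyclic} if $P_WX\simeq *$. We use the following standard facts.
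\begin{enumerate}
\item[(a)] The map $X\to P_WX$ is obtained by transfinitely attaching cones on suspensions $\Sigma^kW$, $k\geq 0$. If $W$ is $m$-connected, it is therefore bijective on $\pi_i$ for $i\leq m$ and surjective on $\pi_{m+1}$.
\item[(b)] The $W$-acyclic spaces are closed under finite products and pointed colimits. Hence, if $K(\Z,m)$ is $W$-acyclic, so is $K(\pi,j)$ for all abelian groups $\pi$ and $j\geq m$: resolve $\pi[j-m]$ by free abelian groups.
\item[(c)] The fiber of $X\to P_WX$ is $W$-acyclic, and a map of connected spaces with $W$-acyclic fiber is a $P_W$-equivalence \cite[1.H.1, 1.H.2]{Dro}. In particular, $W$-acyclic spaces are closed under extensions.
\item[(d)] $P_W\Omega X\simeq\Omega P_{\Sigma W}X$ \cite[3.A.1]{Dro}.
\item[(e)] A \emph{strict abelian group}, meaning a product-preserving functor from the algebraic theory of abelian groups to spaces, can be rectified to a simplicial abelian group \cite[Corollary 5.5.9.3]{HTT}. Its underlying space is therefore a product of Eilenberg--Mac Lane spaces.
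\end{enumerate}
Colimits in $\Sc n$ are computed in $\scr S_*$, while limits are the $n$-connected covers of those in $\scr S_*$. Fibers, pullbacks, and loop spaces are taken in $\scr S_*$ unless another $\infty$-category is specified. We also recall that a map between pointed connected objects of an $\infty$-topos, and in particular a map in a connected $\infty$-locus, is an equivalence if its fiber is contractible or if it induces an equivalence on loop objects.

By definition, $\scr N_n(V)$ consists of the $n$-connected $W$-null spaces, where
\[
U=V\vee K(\Z,n-1)\quad\text{and}\quad W=\Sigma U.
\]
As $W$ is $(n-1)$-connected, (a) shows that $P=P_W$ restricts to an accessible localization $\Sc n\to\scr N_n(V)$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and let $V$ be an $(n-2)$-connected pointed space. Then $P\colon\Sc n\to\scr N_n(V)$ is left exact, and $\scr N_n(V)$ is a connected $\infty$-locus.
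\end{theorem}

Until the end of the proof, ``acyclic'' means $W$-acyclic. By (d), $K(\Z,n)$ is acyclic. By (b) and (c), so is every $(n-1)$-connected space with finitely many nonzero homotopy groups.

\begin{lemma}\label{lem:key}
An $(n-1)$-connected pointed space $A$ is acyclic if and only if $\tau_{>n}A$ is $\Sigma W$-acyclic.
\end{lemma}

\begin{proof}
If $\tau_{>n}A$ is $\Sigma W$-acyclic, then it is acyclic, and $A$ is an extension of $K(\pi_nA,n)$ by $\tau_{>n}A$.

Conversely, suppose that $A$ is acyclic. Let $Z=P_{\Sigma W}A$ and $G=\Omega Z$. The space $Z$ is $(n-1)$-connected and acyclic, so $G$ is simply connected and $U$-acyclic by (d). Since $Z$ is $\Sigma^2U$-null, $\Omega G$ is $U$-null. Hence $\Map_*(G^k,\Omega G)\simeq *$ for all $k$. As $\Map_*(G^k,G)$ is a loop space, all its components are then contractible. The powers of $G$ thus span a full subcategory of $\scr S_*$ which is an ordinary category, and $G$ is a group object in it. This group is commutative, because its commutator factors through $G\wedge G$ and
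\[
\Map_*(G\wedge G,G)\simeq\Map_*(G,\Map_*(G,G))\simeq *,
\]
$G$ being connected. So $G$ is a strict abelian group, and $G\simeq\prod_jK(\pi_jG,j)$ by (e).

Now $G$ is $W$-null, hence so is each of its retracts $K(\pi_jG,j)$. For $j\geq n$ this retract is also acyclic, so $\pi_jG=0$. Together with (a), this gives $Z\simeq K(\pi_nA,n)$. Thus $\tau_{>n}A$ is the fiber of $A\to P_{\Sigma W}A$, which is $\Sigma W$-acyclic by (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\scr N=\scr N_n(V)$. The fiber of a map in $\Sc n$ is $(n-1)$-connected, so by Lemma~\ref{lem:key} its acyclicity depends only on its $n$-connected cover.

We first show that a map $f\colon X\to Y$ in $\Sc n$ is a $P$-equivalence if and only if its fiber $\Phi$ is acyclic. One direction is (c). For the other, let $A_X$ and $A_Y$ be the fibers of $X\to PX$ and $Y\to PY$. They are $(n-1)$-connected and acyclic, and $\Phi$ is the fiber of $A_X\to A_Y$ because $PX\simeq PY$. Let $\Phi'$ be the fiber of $\tau_{>n}A_X\to\tau_{>n}A_Y$. In the fiber sequence
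\[
\Omega\tau_{>n}A_Y\to\Phi'\to\tau_{>n}A_X,
\]
the outer terms are acyclic by Lemma~\ref{lem:key} and (d). Hence $\Phi'$ is acyclic. It is $(n-1)$-connected and has the same $n$-connected cover as $\Phi$, so $\Phi$ is acyclic too.

The base change of $f$ along $Y'\to Y$ in $\Sc n$ is the map $\tau_{>n}(X\times_YY')\to Y'$, whose fiber has the same $n$-connected cover as $\Phi$. It follows that $P$-equivalences are stable under base change in $\Sc n$. By \cite[Proposition 6.2.1.1]{HTT}, $P$ is left exact.

Next we describe the slices of $\scr N$. Let $B$ be an $(n+1)$-connected pointed space, and let $\scr F(B)\subset(\scr S_*)_{/B}$ be the full subcategory of maps $X\to B$ whose fiber belongs to $\scr N$. Such an $X$ is $n$-connected. We claim that
\begin{equation}\label{eqn:slice}
P\colon\scr F(B)\to\scr N_{/PB}
\end{equation}
is an equivalence. The functor $P\colon(\Sc n)_{/B}\to\scr N_{/PB}$ has a right adjoint, given by pullback along $B\to PB$ in $\Sc n$, and the counit is invertible since $P$ is left exact. It remains to identify the objects $X\to B$ at which the unit $X\to\tau_{>n}(B\times_{PB}PX)$ is invertible. This can be tested on the fibers over the base point of $B$. Since $B$ is $(n+1)$-connected, these fibers are $n$-connected, so they are also the fibers in $\Sc n$. If $X_0$ is the fiber of $X\to B$, left exactness therefore identifies the map on fibers with $X_0\to PX_0$. This is an equivalence exactly when $X\to B$ lies in $\scr F(B)$, which proves the claim.

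Pullback along a map $B'\to B$ in $\Sc{n+1}$ sends $\scr F(B)$ to $\scr F(B')$, and on $\scr F(B)$ it agrees with pullback in $\Sc n$. As $P$ is left exact, \eqref{eqn:slice} is natural in $B$.

Let $(Z_i)$ be a weakly contractible diagram in $\scr N$ with colimit $Z$. Put $B_i=\tau_{>n+1}Z_i$ and $B=\colim_iB_i\in\Sc{n+1}$. The fiber of $B_i\to Z_i$ is $K(\pi_{n+1}Z_i,n)$, which is acyclic, so $PB_i\simeq Z_i$ and $PB\simeq Z$. Weakly contractible colimits in $\scr S_*$ are van Kampen, whence $(\scr S_*)_{/B}\simeq\lim_i(\scr S_*)_{/B_i}$. Pullback along a pointed map does not change the fiber over the base point, and the diagram is nonempty, so this equivalence restricts to $\scr F(B)\simeq\lim_i\scr F(B_i)$. By \eqref{eqn:slice}, we obtain
\[
\scr N_{/Z}\simeq\lim_i\scr N_{/Z_i}.
\]
Hence $\scr N$ is an $\infty$-locus by \cite[Corollary 5]{Hoy}.

Finally, if $Z$ is a truncated object of $\scr N$, then $\tau_{>n}\Omega^kZ\simeq *$ for some $k$. So $Z$ has finitely many nonzero homotopy groups and is acyclic. Being also $W$-null, it is contractible.
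\end{proof}

\begin{remark}
It matters that $W$ is a suspension. The wedge $K(\Z,n)\vee K(\Z,n)$ is $K(\Z,n)$-acyclic, but its $n$-connected cover $\Sigma K(\Z,n-1)\wedge K(\Z,n-1)$ is not. Indeed, the reduced Morava $K$-theory of height $n-2$ vanishes on $K(\Z,n)$ and does not vanish on $K(\Z,n-1)$ \cite{RW}.
\end{remark}

\begin{example}\label{ex:finite}
Let $Z$ be a simply connected $p$-complete space that is $K(\Z/p,m)$-null for some $m\geq 1$. By (b) and (c), $Z$ is $K(\Z/p^\infty,m)$-null. It is then $K(\Z,m+1)$-null, since $K(\Z/p^\infty,m)\to K(\Z,m+1)$ is a mod $p$ homology equivalence. The fiber of $\tau_{>m+2}Z\to Z$ is $(m+1)$-truncated, while $\Sigma K(\Z,m+1)$ is $(m+1)$-connected. It follows that
\begin{equation}\label{eqn:null}
\tau_{>m+2}Z\in\scr N_{m+2}.
\end{equation}
Miller's theorem \cite{Mil} states that a nilpotent space whose mod $p$ homology vanishes in large degrees is $B\Z/p$-null. So if $X$ is a $3$-connected finite complex, then $\scr N_3$ contains each $X^\wedge_p$, and hence the profinite completion $X^\wedge=\prod_pX^\wedge_p$. It also contains $BG^\wedge_p$ for every simply connected compact Lie group $G$, since this space is $3$-connected with loop space $G^\wedge_p$. All these spaces are $\infty$-connective objects of the $\infty$-topos $\int_{\scr S}\scr N_3$, in which they have their usual pointed mapping spaces.

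In fact, $P\colon\Sc3\to\scr N_3$ sends $X$ to $X^\wedge$. To see this, note that the fiber $R$ of $X\to X^\wedge$ has homotopy groups $\pi_{i+1}X\otimes\widehat\Z/\Z$, so it is $2$-connected and rational. Hence $\Omega R$ is a simply connected product of Eilenberg--Mac Lane spaces, and $R$ is $\Sigma\CP^\infty$-acyclic by (b) and (d).
\end{example}

\begin{example}\label{ex:chromatic}
With $U=V\vee K(\Z,n-1)$ as above, the stabilization of $\scr N_n(V)$ is
\[
\Sp(\scr N_n(V))\simeq\{E\in\Sp\mid E^*(\Sigma^\infty U)=0\}.
\]
Indeed, $\Sp(\Sc n)\simeq\Sp$, and $E$ lies in $\Sp(\scr N_n(V))$ if and only if $\tau_{>n}\Omega^\infty\Sigma^kE$ is $\Sigma U$-null for all $k\in\Z$. This holds if $E^*(\Sigma^\infty U)=0$, because a cover $\tau_{>n}$ of a $\Sigma U$-null space is $\Sigma U$-null, as in Example~\ref{ex:finite}. The converse follows by mapping in the $n$-connected space $\Sigma^2U$.

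Fix a prime $p$. For $1\leq h\leq n-3$, let $V_h$ be the wedge of the Moore space $M(\Z[1/p],n)$ and of representatives of all $(n-2)$-connected finite $p$-torsion complexes of type $>h$. We get a tower
\[
\scr N_n(V_1)\subset\scr N_n(V_2)\subset\dots\subset\scr N_n(V_{n-3})
\]
of connected $\infty$-loci and left exact localizations. The stabilization of $\scr N_n(V_h)$ is the $\infty$-category of $(T(1)\vee\dots\vee T(h))$-local spectra, that is, of $p$-complete $L_h^f$-local spectra. Here the summand $K(\Z,n-1)$ imposes no further condition, as its reduced $T(j)$-homology vanishes for $1\leq j\leq n-3$ by \cite[Theorem E]{CSY}.
\end{example}

The construction of $\scr N_n$ kills Eilenberg--Mac Lane spaces by fiat. The next theorem shows that, for torsion coefficients, there is no way around this. The obstruction is the relation $\mathrm{Sq}^0=\mathrm{id}$ and its analogue at odd primes.

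\begin{theorem}\label{thm:universal}
Let $\scr X$ be an $\infty$-topos, let $n\geq 1$, and let $F\colon\Sc n\to\scr X_*$ be a functor that preserves colimits and finite products and takes $\infty$-connective values.
\begin{enumerate}
\item For every prime $p$ and every $m>n$, we have $FK(\Z/p,m)\simeq *$.
\item If moreover $FK(\Q,n+1)\simeq *$, then the restriction of $F$ to $\Sc{n+2}$ factors uniquely through $P\colon\Sc{n+2}\to\scr N_{n+2}$, and the induced functor $\scr N_{n+2}\to\scr X_*$ preserves colimits and finite limits.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the following assertion:
\begin{itemize}
\item[(A)] If $X$ and $Y$ are $n$-connected and $B$ is $(n+1)$-connected, then $F(X\times_BY)\simeq FX\times_{FB}FY$.
\end{itemize}
Suppose first that $Y=*$, and let $X_0$ be the fiber of $X\to B$. The \v Cech nerves of $X_0\to X$ and of $*\to B$ form a map of simplicial objects $X_0\times(\Omega B)^\bullet\to(\Omega B)^\bullet$ in $\Sc n$, with colimit $X\to B$. This map is a cartesian transformation: each vertex of $[k]$ exhibits the $k$th term of the source as the product of the $0$th term with $(\Omega B)^k$. Since $F$ preserves products, the same is true after applying $F$. By descent in $\scr X$, the object $FX_0$ is then the fiber of $FX\to FB$. For general $Y$, we apply this to the maps from $X$, $Y$, and $X\times_BY$ to $B$. We find that the comparison map in (A) induces the equivalence $F(X_0\times Y_0)\simeq FX_0\times FY_0$ on fibers over the base point of $FB$. As $FB$ is connected, (A) follows.

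In particular, $FK(\pi,m)\simeq\Omega FK(\pi,m+1)$ for $m>n$. These objects are $\infty$-connective, so whether $FK(\pi,m)$ is contractible does not depend on $m>n$.

To prove (1), we may thus assume $m\geq n+p$. Put $K=K(\Z/p,m)$ and $K'=K(\Z/p,pm)$. Let $G$ be the cyclic group of order $p$, let $\rho$ be its reduced real regular representation, and let $S$ be the unit sphere in $(m+1)\rho$. Then $G$ acts freely on $S$, and $L=S/G$ is a finite complex of dimension $d=(m+1)(p-1)-1\geq m(p-1)$. For a pointed object $Y$ of $\scr S$ or of $\scr X$, the projection and the diagonal give an equivariant map $S_+\wedge Y\to Y\to Y^{\wedge p}$. On pointed homotopy orbits it induces a natural map
\[
\delta_Y\colon L_+\wedge Y\to(Y^{\wedge p})_{hG}.
\]
The smash power $Y^{\wedge p}$ is equivariantly the total cofiber of the cube $I\mapsto Y^I$, $I\subset G$. So $\delta_Y$ is built from finite products and colimits, and $F(\delta_K)\simeq\delta_{FK}$.

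Let $\theta\colon(K^{\wedge p})_{hG}\to K'$ be Steenrod's external $p$th power of the fundamental class $\iota$. In the K\"unneth decomposition of $\theta\circ\delta_K$, the coefficient of the generator of $H^{m(p-1)}(L;\F_p)$ is $a\iota$ for a unit $a\in\F_p$. This is the calculation that gives $\mathrm{Sq}^0=\mathrm{id}$ and $\mathcal P^0=\mathrm{id}$ \cite[Chapter VII]{SE}. Consequently, the adjoint
\[
\varphi\colon K\to\Map(L,K')\simeq\prod_jK\bigl(H^j(L;\F_p),pm-j\bigr)
\]
of $\theta\circ\delta_K$ admits a retraction. For any finite complex $L'$ of dimension $\leq d$, the space $\Map(L',K')$ is $(m-p+1)$-connected, hence $(n+1)$-connected. By (A) and induction on the dimension and the number of cells, $F\Map(L',K')\simeq\Map(L',FK')$ for all such $L'$. We conclude that the map
\[
\psi\colon FK\to\Map(L,FK')
\]
adjoint to $F\theta\circ\delta_{FK}$ is identified with $F\varphi$, and so admits a retraction.

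Now let $X=\Omega^{m+1}FK$, and let $\varepsilon\colon\Sigma^{m+1}X\to FK$ be the counit. We have
\[
(\Sigma^{m+1}X)^{\wedge p}\simeq S^{(m+1)\rho}\wedge\Sigma^{m+1}(X^{\wedge p}).
\]
Under this equivalence, the equivariant map defining $\delta_{\Sigma^{m+1}X}$ is the smash product of the suspended diagonal of $X$ with the composite $S_+\to S^0\to S^{(m+1)\rho}$. The latter is a cofiber sequence of pointed $G$-spaces, so $\delta_{\Sigma^{m+1}X}$ is null. By naturality of $\delta$, the composite $\psi\circ\varepsilon$ is null, and hence so is $\varepsilon$. But $\varepsilon$ is adjoint to the identity of $X$, so $\Omega^{m+1}FK\simeq *$. Since $FK$ is $\infty$-connective, it is contractible. This proves (1).

For (2), consider the class of abelian groups $\pi$ with $FK(\pi,m)\simeq *$ for $m>n$. It is closed under filtered colimits, and by (A) it has the two-out-of-three property for short exact sequences. It contains $\Q$ and all $\Z/p$, hence $\Q/\Z$ and $\Z$, hence all abelian groups. Applying (A) to the fiber sequences $\tau_{>m}X\to\tau_{>m-1}X\to K(\pi_mX,m)$ for $m\geq n+2$, we obtain:
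\begin{itemize}
\item[(B)] If $X$ is $(n+1)$-connected, then $F(\tau_{>m}X)\simeq FX$ for all $m$.
\end{itemize}
A pullback of $(n+2)$-connected spaces is $(n+1)$-connected, so (A) and (B) show that $F$ is left exact on $\Sc{n+2}$. Moreover, $F$ preserves colimits and kills $K(\Z,n+1)$, so by (a) it inverts $X\to P_{\Sigma K(\Z,n+1)}X$ for all $X\in\Sc{n+2}$. This gives the factorization through $\scr N_{n+2}$ by a colimit-preserving functor. That functor is the restriction of $F$ to $\scr N_{n+2}$, so it is left exact.
\end{proof}

We can now answer the first part of Question~\ref{q:main}. The localizations considered here are arbitrary: they are not assumed to be left exact or to be nullifications.

\begin{corollary}\label{cor:classification}
Let $n\geq 1$ and let $\scr C\subset\Sc n$ be an accessible localization. The following assertions are equivalent:
\begin{enumerate}
\item $\scr C$ is an $\infty$-locus.
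\item $\scr C$ is a connected $\infty$-locus.
\item There is an $n$-connected pointed space $V$ such that $\tau_{>n+2}$ restricts to an equivalence $\scr C\simeq\scr N_{n+2}(V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is Theorem~\ref{thm:main}. Write $L\colon\Sc n\to\scr C$ for the localization functor and $\Omega_{\scr C}=\tau_{>n}\Omega$ for the loop functor of $\scr C$.

$(1)\Rightarrow(2)$. A truncated object is killed by a power of $\Omega_{\scr C}$, so it suffices to show that $\Omega_{\scr C}Z\simeq *$ implies $Z\simeq *$. Such a $Z$ is an Eilenberg--Mac Lane space $K(\pi,n+1)$, and it is $0$-truncated in $\scr C$, hence in the $\infty$-topos $\int_{\scr S}\scr C$. There, the coproduct $Z'$ in $\scr C$ of two copies of $Z$ is the union of the subobjects $Z\times *$ and $*\times Z$ of $Z\times Z$. Thus $Z'$ is $0$-truncated, so that $Z'=K(\pi',n+1)$, and the monomorphism $Z'\to Z\times Z$ induces an injection $\pi'\to\pi\times\pi$. This injection is surjective because its image contains both factors. So the two subobjects cover $Z\times Z$. Pulling back along the diagonal gives $Z\simeq *$.

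$(2)\Rightarrow(3)$. Objects of $\scr C$ are connected spaces, so they are local for $X\to LX$ with respect to unpointed mapping spaces as well. It follows that $X\times Y\to LX\times Y$ is an $L$-equivalence, and hence that $L$ preserves finite products. Then $LK(\Q,n+1)$ is a strict abelian group, hence a product of Eilenberg--Mac Lane spaces by (e). Each factor is a retract of it, hence a truncated object of $\scr C$, and is therefore contractible. So Theorem~\ref{thm:universal}(2) applies to the composite $\Sc n\to\scr C\subset(\int_{\scr S}\scr C)_*$. We obtain a left exact functor $L'\colon\scr N_{n+2}\to\scr C$, with right adjoint $Z\mapsto\tau_{>n+2}Z$. For $Z\in\scr C$, assertions (B) and (A) in the proof of that theorem give
\[
\Omega_{\scr C}L(\tau_{>n+2}Z)\simeq\Omega_{\scr C}L(\tau_{>n+1}Z)\simeq L(\Omega\tau_{>n+1}Z)=L(\Omega_{\scr C}Z)\simeq\Omega_{\scr C}Z.
\]
In other words, the counit $L'\tau_{>n+2}Z\to Z$ induces an equivalence on loop objects, and so it is an equivalence. Thus $\tau_{>n+2}$ identifies $\scr C$ with an accessible left exact localization $\scr D$ of $\scr N=\scr N_{n+2}$.

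It remains to show that $\scr D=\scr N_{n+2}(V)$ for some $V$. Write $L'$ also for the localization $\scr N\to\scr D$. The full subcategory $\scr A\subset\scr N$ of objects killed by $L'$ is presentable and closed under colimits. Let $V$ be the wedge, in $\scr S_*$, of a set of objects generating $\scr A$ under colimits. Then $Z\in\scr N$ belongs to $\scr N_{n+2}(V)$ if and only if $\Map_*(A,\Omega_{\scr N}Z)\simeq *$ for all $A\in\scr A$. This certainly holds for $Z\in\scr D$. Conversely, suppose that it holds for $Z$, and let $A$ be the fiber of $Z\to L'Z$ in $\scr N$. Since $L'$ is left exact, $A$ and $\Omega_{\scr N}A$ belong to $\scr A$. Mapping $\Omega_{\scr N}A$ into the fiber sequence
\[
\Omega_{\scr N}A\to\Omega_{\scr N}Z\to\Omega_{\scr N}L'Z
\]
shows that its identity map is null. As $\scr N$ is a connected $\infty$-locus, we deduce that $A\simeq *$ and that $Z\simeq L'Z$.
\end{proof}

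For the second part of Question~\ref{q:main}, we obtain a topos-theoretic characterization of the spaces that satisfy a weak form of the Sullivan conjecture.

\begin{corollary}\label{cor:sullivan}
Let $Z$ be a simply connected $p$-complete pointed space. The following assertions are equivalent:
\begin{enumerate}
\item $\Map_*(K(\Z/p,m),Z)\simeq *$ for some $m\geq 1$.
\item There exist $n\geq 1$, an $\infty$-topos $\scr X$, and a functor $F\colon\Sc n\to\scr X_*$ with $\infty$-connective values that preserves colimits and finite products, and that preserves the homotopy groups of $\tau_{>n}Z$, in the sense that
\[
\Map_*(S^{n+1},\tau_{>n}Z)\to\Map_*(FS^{n+1},F\tau_{>n}Z)
\]
is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, let $n=m+2$ and $\scr X=\int_{\scr S}\scr N_n$, and let $F$ be the composite of $P$ with the inclusion $\scr N_n\subset\scr X_*$. This functor has the required properties by Theorem~\ref{thm:main} and \eqref{eqn:null}.

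If (2) holds, then $\Map_*(A,Z)\simeq\Map_*(FA,F\tau_{>n}Z)$ for every $A\in\Sc n$, since $S^{n+1}$ generates $\Sc n$ under colimits. Taking $A=K(\Z/p,n+1)$ and applying Theorem~\ref{thm:universal}(1), we obtain (1).
\end{proof}

We close with two comments. First, nothing above is tied to the base $\scr S$. By \cite[Corollary 5]{Hoy} and the discussion at the end of that paper, families of objects of $\scr N_n(V)$ over any $\infty$-topos $\scr X$ form an $\infty$-topos of which $\scr X$ is a cotopological localization. Thus every nontrivial $\infty$-topos has a thickening by profinitely completed finite complexes. Second, we do not claim that the connectivity bounds are optimal, and we have not classified the functors in Theorem~\ref{thm:universal} that are nontrivial on rational spaces.

\end{document}
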